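\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\lead}{in}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Superrigidity for skew group rings of subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the dynamics from a skew group ring without knowing its diagonal. Let $\Gamma$ be a finitely generated, torsion-free, non-cyclic group, and let $X$ be a subshift over $\Gamma$ in which every configuration can be changed locally, for instance a non-trivial strongly irreducible shift of finite type. We show that if its skew group ring over a field $K$ is Morita equivalent to that of a topologically free action of a torsion-free group $\Lambda$, then the two transformation groupoids are equivalent. (For amenable $\Gamma$ we also assume that $K\Lambda$ has no zero-divisors.) If $\Gamma$ has one end and $X$ is a full shift, then every isomorphism between the two rings comes from a conjugacy of the actions, up to a character and an inner automorphism. In particular the ring determines the group.
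\end{abstract}

\maketitle

\section{Introduction}

Since Murray and von Neumann, group actions have been studied through the algebra generated by the group and the functions on the space. For totally disconnected spaces the algebraic form of this construction is the (partial) skew group ring. Beuter and Gon\c{c}alves \cite{BG} placed these rings among the groupoid algebras of \cite{Steinberg1, CFST}. They deduced that two topologically free partial actions are continuously orbit equivalent exactly when some isomorphism of their skew group rings carries one diagonal onto the other.

Their theorem builds on work of Li \cite{Li} and of Carlsen and Rout \cite{CR}, and belongs to a line of reconstruction results that includes \cite{ABHS, Steinberg2, Twisted}. In all of them the diagonal is part of the data. For Leavitt path algebras it can be traded for other structure: Carlsen \cite{Carlsen} showed that $*$-isomorphisms over $\mathbb Z$ preserve the diagonal, and Bilich and Dor-On \cite{BD} recently obtained strong shift equivalence from a graded isomorphism. Much less is known about the bare algebra. For a one-point space the question is the isomorphism problem for group algebras. Its counterpart for von Neumann algebras led to the theory of W*-superrigidity, where Ioana \cite{Ioana} proved that a Bernoulli action of an icc property (T) group is determined by its crossed product.

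In this paper we remove the diagonal hypothesis for a large class of actions. We call a subshift \emph{flexible} if each of its patterns of some fixed size can be exchanged for a different one. For flexible subshifts over a finitely generated, torsion-free, non-cyclic group, Morita equivalence of skew group rings turns out to be the same as equivalence of transformation groupoids (Theorem~\ref{main}). The second action may be any topologically free action of any torsion-free group on a compact totally disconnected space, with one proviso on zero-divisors in the amenable case. For full shifts over one-ended groups we obtain an algebraic analogue of Ioana's theorem, which also describes all isomorphisms (Theorem~\ref{super}). The field is arbitrary, and we assume nothing about involutions, gradings or units of group algebras.

The proof has three steps. We first find many representations in which both diagonals have a basis of eigenvectors. As in the rigidity theory of Roe algebras \cite{SW}, this uses operators of finite rank. We then change a configuration near one site, in the spirit of the homoclinic methods of \cite{Schmidt, CJ}, and use an isoperimetric inequality for subspaces, in the non-amenable case that of Bartholdi \cite{Bartholdi}, to show that the second basis changes only near that site. This forces the two bases to stay uniformly close to each other. Finally, a compactness argument shows that one basis is computed from the other by a local rule.

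Section 2 fixes notation and proves two combinatorial lemmas. Sections 3, 4 and 5 carry out the three steps above. Section 6 treats full shifts and group algebras of wreath products.

\section{Preliminaries}

Throughout, $K$ is a field. Isomorphisms and Morita equivalences of algebras are $K$-linear.

\subsection{Skew group rings}\label{skew}
Let a group $G$ act on a compact, Hausdorff, totally disconnected space $X$, and let $\Lc(X)$ be the algebra of locally constant functions $X\to K$. The \emph{skew group ring} $\Lc(X)\rtimes G$ consists of the finite sums $\sum_g g\,a_g$ with $a_g\in\Lc(X)$, where $gfg^{-1}=f\circ g^{-1}$. It is the Steinberg algebra of the transformation groupoid $G\ltimes X$ \cite[Theorem 3.2]{BG}, and $\Lc(X)$ is its \emph{diagonal}.

The action is \emph{topologically free} if the fixed set of each $g\neq1$ has empty interior. In that case every non-zero ideal meets the diagonal. Indeed, the ideal contains some $a$ with $a_1\ne0$, and $1_Ua1_U=1_Ua_1\neq 0$ for a suitable clopen set $U$.

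Equivalence of groupoids is meant in the sense of \cite{MRW}, and we need two facts about it. If $\Gamma$ and $\Lambda$ have commuting, free and proper actions on a locally compact Hausdorff space $\Omega$, then $\Gamma\ltimes(\Omega/\Lambda)$ and $\Lambda\ltimes(\Omega/\Gamma)$ are equivalent \cite{MRW}. Equivalent ample Hausdorff groupoids have Morita equivalent Steinberg algebras \cite{CS}.

\subsection{Ends and almost invariant subspaces}\label{ends}
Let $G$ be generated by a finite symmetric set $S$. A function $f:G\to K$ is \emph{almost invariant} if $f(sg)=f(g)$ for all but finitely many $(s,g)\in S\times G$, and a set is almost invariant if its indicator function is. Let $\En(G)$ be the algebra of almost invariant functions modulo finitely supported ones. It is commutative and spanned by idempotents, and its dimension is the number of ends of $G$. For torsion-free $G$ this number is $0$ or $2$ if $G$ is cyclic, and $1$ or $\infty$ otherwise.

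Suppose that an operator $T$ on $KG$ commutes with the left translations modulo matrices with finitely many non-zero entries. Write $T\delta_h=\sum_t f_t(h)\delta_{ht}$. Then each $f_t$ is almost invariant, and all but finitely many are constant. Since $T\delta_1$ has finite support, all but finitely many are zero. So $T$ is the finite sum of its \emph{bands} $T_t:\delta_h\mapsto f_t(h)\delta_{ht}$.

If $G$ acts on a set $I$ and $Z\subseteq I$, put $\partial Z=\{(s,i)\in S\times I: 1_Z(si)\ne1_Z(i)\}$. Part (a) below is due to Bartholdi \cite{Bartholdi}; see also \cite{Gromov} for the use of orderings.

\begin{lemma}\label{iso}
Let $G$ act freely on a countable set $I$. Let $\Phi\subseteq KI$ be a subspace with $\dim\big((\Phi+s\Phi)/\Phi\big)\le c$ for all $s\in S$.
\begin{enumerate}[{\rm (a)}]
\item If $\dim\Phi<\infty$ and $G$ is non-amenable, then $\dim\Phi\le Cc$, where $C$ depends only on $G$ and $S$.
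\item If $\dim\Phi<\infty$, $G$ is not cyclic and $KG$ has no zero-divisors, then $\dim\Phi$ is bounded in terms of $G$, $S$ and $c$.
\item If $\Phi=KZ\oplus\Phi_0$, where $\Phi_0\subseteq KE$ for a finite set $E$ disjoint from $Z$, then $|\partial Z'|\le2c|S|$ for some $Z'$ with $Z\subseteq Z'\subseteq Z\cup E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a total order on $I$, let $\lead(\Phi)$ be the set of maxima of supports of non-zero vectors of $\Phi$. If $\Phi$ has codimension $k$ in $\Psi$, then $\lead(\Psi)$ consists of $\lead(\Phi)$ and at most $k$ further points. If $\dim\Phi<\infty$, then $|\lead(\Phi)|=\dim\Phi$. Order $I$ by independent uniform labels in $[0,1]$, and let $m(i)$ be the probability that $i\in\lead(\Phi)$. This is also the probability that $si\in\lead(s\Phi)$. Comparing $\Phi$ and $s\Phi$ with $\Phi+s\Phi$ gives $\sum_i|m(si)-m(i)|\le2c$. Hence
\[
\int_0^1|\partial\{m>u\}|\,du\le 2c|S|.
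\]
For (c), take a level set with smallest boundary. For (a), non-amenability gives $|E|\le C'|\partial E|$ for all finite $E\subseteq I$, and $\dim\Phi=\int_0^1|\{m>u\}|\,du$.

For (b), pick $1\neq s\in S$. As $G$ is torsion-free and not cyclic, there are $h_0,\dots,h_c$ in distinct cosets $\langle s\rangle h$. The subspace $\{\xi\in\Phi:h\xi\in\Phi\}$ has codimension at most $c|h|$ in $\Phi$, where $|h|$ is the word length. So if $\dim\Phi>c\sum_i|h_i|$, some $\xi\ne0$ has $h_i\xi\in\Phi$ for all $i$. The vectors $s^jh_i\xi$ are linearly independent, because $KI$ is free over the domain $KG$. Thus $N(c+1)\le\dim\sum_{j=0}^{N-1}s^j\Phi\le\dim\Phi+Nc$ for all $N$, which is absurd.
\end{proof}

\subsection{Flexible subshifts}
From now on $\Gamma$ is a finitely generated, torsion-free, non-cyclic group. We write $\Gamma_r$ for the ball of radius $r$ about $1$, and use the distance $|gh^{-1}|$. For a finite set $\Sigma$, the group acts on $\Sigma^\Gamma$ by $(gx)(h)=x(hg)$. A \emph{subshift} is a non-empty closed invariant set $X\subseteq\Sigma^\Gamma$.

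\begin{definition}
Two patterns $P,Q\in\Sigma^{\Gamma_r}$ are \emph{interchangeable} if, in any point of $X$ that restricts to one of them, it can be replaced by the other without leaving $X$. The subshift is \emph{flexible} if, for some $r$, every pattern $x|_{\Gamma_r}$ with $x\in X$ is interchangeable with a different pattern.
\end{definition}

\begin{remark}
By compactness, a shift of finite type is flexible if and only if each of its points differs from some other point at only finitely many sites. So all strongly irreducible shifts of finite type with at least two points are flexible, and in particular so are full shifts with $|\Sigma|\ge2$. The product of a flexible subshift with an arbitrary subshift is again flexible.
\end{remark}

Fix a flexible subshift $X$, a radius $r$, and a partner for each pattern. For $x\in X$, let $x'$ be the result of replacing $x|_{\Gamma_r}$ by its partner. The \emph{move at $g$} sends $x$ to $g^{-1}(gx)'$. It changes $x$ on a non-empty subset of $\Gamma_rg$. Moves in pairwise disjoint balls can be made simultaneously.

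We call $x$ \emph{aperiodic at infinity} if, for every $t\ne1$, every infinite almost invariant set $Z\subseteq\Gamma$ contains an $h$ with $x(ht)\ne x(h)$. There are then infinitely many such $h\in Z$, so the property survives changes at finitely many sites. It implies that $x$ has trivial stabilizer. The next lemma uses the Lov\'asz local lemma, as is done for subshifts in \cite{ABT}.

\begin{lemma}\label{LLL}
Let $m$ be large enough and let $P_1,P_2\in\Sigma^{\Gamma_m}$. Then the points of $X$ that are aperiodic at infinity, and in which $P_1$ and $P_2$ occur only finitely often, are dense in $X$.
\end{lemma}

\begin{proof}
Let $z\in X$ and let $E\subseteq\Gamma$ be finite. We modify $z$ outside $E$ in two stages.

List the countably many pairs $(t_i,Z_i)$ with $t_i\ne1$ and $Z_i$ infinite and almost invariant. Choose $g_i$ with $\Gamma_rg_i\subseteq Z_i$, such that the sets $\Gamma_rg_i\cup\Gamma_rg_it_i$ miss $E$ and have mutual distances greater than $2m$. The move at $g_i$ changes a non-empty finite set $C_i$. Since $t_i$ has infinite order, some $h_i\in C_i$ has $h_it_i\notin C_i$. By making or omitting this move we arrange that $z(h_i)\ne z(h_it_i)$. Call the sites $h_i$ and $h_it_i$ marked. A ball of radius $m$ contains at most two marked sites, and every point that agrees with the new $z$ at the marked sites is aperiodic at infinity.

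Now take a maximal family of disjoint balls of radius $r$. The concentric balls of radius $2r$ cover $\Gamma$. So, for $m\ge3r$, each ball $\Gamma_mh$ contains at least $k=|\Gamma_m|/|\Gamma_{3r}|^2$ members of the family. In each member that avoids $E$ and the marked sites, make the move with probability $1/2$, independently, and call the result $x$. If $\Gamma_mh$ misses $E$, the event $(hx)|_{\Gamma_m}\in\{P_1,P_2\}$ has probability at most $2^{3-k}$. It shares random choices with at most $|\Gamma_{2m+2r}|\le|\Gamma_m|^3$ of these events, itself included. For large $m$ we have $4\cdot2^{3-k}|\Gamma_m|^3\le1$. The local lemma \cite[Corollary 5.1.2]{AS} and compactness then give an outcome in which none of the events occurs.
\end{proof}

\subsection{The regular representations}
Fix $n\ge1$ and put $A=M_n(\Lc(X)\rtimes\Gamma)$. Its elements are finite sums $a=\sum_g g\,a_g$ with $a_g:X\to M_n(K)$ locally constant. Let $V=K\Gamma\otimes K^n$ and $V_h=\delta_h\otimes K^n$. For $x\in X$ and $t\in\Gamma$ define
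\[
\pi_x(a)(\delta_h\otimes\xi)=\sum_g\delta_{gh}\otimes a_g(hx)\xi,\qquad \rho_t(\delta_h\otimes\xi)=\delta_{ht}\otimes\xi .
\]
Each $\pi_x$ is a representation, and $a$ is determined by the restrictions of the $\pi_x(a)$ to $V_1$. If $x$ has trivial stabilizer, then $\pi_x$ makes $V$ a simple left $A$-module. It also makes the space $V^\vee$ of finitely supported functionals a simple right $A$-module.

We have $\pi_x(a)\rho_t=\rho_t\pi_{tx}(a)$. An operator commuting with $M_n(K\Gamma)$ is a linear combination of the $\rho_t$. Therefore
\begin{equation}\label{inter}
\{T:\pi_x(a)T=T\pi_z(a)\text{ for all }a\in A\}=\operatorname{span}\{\rho_t:tx=z\}.
\end{equation}

We view operators on $V$ as $\Gamma\times\Gamma$ matrices over $M_n(K)$. Let $\RC$ be the ring of row- and column-finite matrices, and $\Fin$ the ideal of \emph{finite} matrices, those with finitely many non-zero entries. A matrix is \emph{supported in} $E$ if its entries vanish outside $E\times E$. It has \emph{propagation} at most $R$ if its $(g,h)$ entry vanishes whenever $gh^{-1}\notin\Gamma_R$.

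\section{Two diagonals in one representation}\label{two}

In this section we diagonalize a second diagonal in many of the representations $\pi_x$. The following assumptions are in force for the rest of the paper.

\begin{itemize}
\item $\Gamma$ is finitely generated, torsion-free and not cyclic, and $X$ is a flexible subshift over $\Gamma$.
\item $\Lambda$ is a torsion-free group acting topologically freely on a compact, Hausdorff, totally disconnected space $Y$.
\item $\Gamma$ is non-amenable, or $K\Lambda$ has no zero-divisors.
\end{itemize}

Up to Theorem~\ref{main} we also assume that the two skew group rings are Morita equivalent. With $B=\Lc(Y)$, we may then write
\[
A'=B\rtimes\Lambda=eAe
\]
for some $n$ and some full idempotent $e\in A$. Fix finitely many $u_i\in Ae$ and $v_i\in eA$ with $\sum_i u_iv_i=1$, including $u_0=e$ and $v_0=0$.

The algebra $A$ is finitely generated. Hence so is $A'$, namely by the elements $eu_i$, $v_ie$ and $v_iau_j$, where $a$ runs over generators of $A$. So there are a finite symmetric generating set $S$ of $\Lambda$, containing $1$, and a finite set $B_0\subseteq B$, such that $S\cup B_0$ generates $A'$.

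Let $\pi,\pi'$ be unital homomorphisms from $A$ to some ring, and let $T=\pi(e)T\pi'(e)$. Put $\widetilde T=\sum_i\pi(u_i)T\pi'(v_i)$ and $\theta(c)=\pi(c)T-T\pi'(c)$ for $c\in A'$. Inserting $\sum_j u_jv_j=1$ gives
\begin{equation}\label{transfer}
\pi(a)\widetilde T-\widetilde T\pi'(a)=\sum_{i,j}\pi(u_j)\,\theta(v_jau_i)\,\pi'(v_i)\qquad(a\in A).
\end{equation}
In particular $T\mapsto\widetilde T$ is a bijection from $A'$-intertwiners to $A$-intertwiners. Its inverse is multiplication by $\pi(e)$, so it respects composition.

\begin{definition}
A point $x\in X$ is \emph{good} if it is aperiodic at infinity and $\pi_x(B)\cap\Fin\ne0$.
\end{definition}

\begin{lemma}\label{dense}
The points $x$ such that both $x$ and $x'$ are good are dense in $X$.
\end{lemma}

\begin{proof}
Let $U\subseteq X$ be non-empty and clopen. The ideal $A1_UA$ meets $A'$, because $e$ is full. By Subsection~\ref{skew} it contains some $0\ne b\in B$. The set $\{x:\pi_x(b)\ne0\}$ is open, invariant and non-empty, and each of its orbits meets $U$. So it contains a non-empty clopen set $U_1\subseteq U$.

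Now let $U$ be a cylinder over $\Gamma_m$ with $m$ large. Then $x\mapsto x'$ is a homeomorphism from $U$ onto another such cylinder $U'$. Applying the first paragraph to the image of $U_1$, we get $b'\in B\cap A1_{U'}A$ and a non-empty open set $U_2\subseteq U_1$ on which $\pi_{x'}(b')\ne0$. By Lemma~\ref{LLL}, some $x\in U_2$ is aperiodic at infinity and has $gx\in U\cup U'$ for only finitely many $g$. The same then holds for $x'$, so $\pi_x(b)$ and $\pi_{x'}(b')$ are finite matrices.
\end{proof}

Write $W_x=\pi_x(e)V$. This is a module over $A'$.

\begin{lemma}\label{frame}
Let $x$ be good. There are $y\in Y$ and $\ep\in W_x$ such that the vectors $\ep_\lambda=\pi_x(\lambda)\ep$, for $\lambda\in\Lambda$, form a basis of $W_x$, and $\pi_x(b)\ep_\lambda=b(\lambda y)\ep_\lambda$ for $b\in B$. The coordinate functionals $\ep^*_\lambda$, extended by zero on $\ker\pi_x(e)$, form a basis of $V^\vee\pi_x(e)$. Each idempotent $\ep_\lambda\otimes\ep^*_\lambda$ lies in $\pi_x(B)$.
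\end{lemma}

\begin{proof}
Choose an idempotent $b\in B$ such that $\pi_x(b)$ is a non-zero finite matrix of least possible rank. Every idempotent of $B$ acts on its range as $0$ or $1$. So this range is the eigenspace of $B$ for some point $y\in Y$.

Suppose that some $\lambda\ne1$ fixes $y$. Then $\lambda$ preserves this finite-dimensional space. So $\pi_x(q(\lambda))\xi=0$ for some non-zero polynomial $q$ and some $0\ne\xi\in W_x$. Choose $a\in eA$ with $\pi_x(a)V_1=K\xi$. The coefficients of $q(\lambda)a$ vanish at $x$, hence on a clopen neighbourhood $U$ of $x$. Thus $q(\lambda)\,a1_U=0$, while $a1_U\ne0$. But $eA$ is a projective left $A'$-module, and $A'$ is free over the domain $K[\lambda^{\pm1}]$. This contradiction shows that $y$ has trivial stabilizer.

Take $\ep\ne0$ in the range of $\pi_x(b)$. The $\ep_\lambda$ have distinct eigenvalues $\lambda y$, and they span a submodule of the simple module $W_x$. So they form a basis, and $\pi_x(\lambda b\lambda^{-1})=\ep_\lambda\otimes\ep^*_\lambda$. This matrix is finite, so $\ep^*_\lambda\in V^\vee$. The $\ep^*_\lambda$ span a submodule of the simple right $A'$-module $V^\vee\pi_x(e)$, hence all of it.
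\end{proof}

We call $(\ep_\lambda)$ a \emph{frame} at $x$. Let $x$ and $z$ be good. By the lemma, an operator $T=\pi_x(e)T\pi_z(e)$ lies in $\Fin$, or in $\RC$, exactly when its matrix with respect to frames at $z$ and $x$ has the same property.

\begin{prop}\label{calkin}
Let $x$ be good, with frame $(\ep_\lambda)$.
\begin{enumerate}[{\rm (a)}]
\item $\Lambda$ and $\Gamma$ have the same number of ends. In particular $\Lambda$ is not cyclic.
\item For each almost invariant $Z\subseteq\Gamma$ there is an almost invariant $Z'\subseteq\Lambda$ with
$\pi_x(e)1_Z\pi_x(e)\equiv\sum_{\lambda\in Z'}\ep_\lambda\otimes\ep^*_\lambda$ modulo $\Fin$.
\item Suppose that $\Gamma$ has one end and that $x'$ is good, with frame $(\ep'_\lambda)$. Then the frame at $x$ can be chosen so that
$\pi_x(e)\pi_{x'}(e)\equiv\sum_{\lambda\in\Lambda}\ep_\lambda\otimes\ep'^*_\lambda$ modulo $\Fin$.
\end{enumerate}
\end{prop}

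\begin{proof}
We first compute the commutant of $\pi_x(A)$ in $\RC/\Fin$. An element of it commutes with $M_n(K)$, so it has a representative with scalar entries. Split this representative into bands as in Subsection~\ref{ends}. Commutation with $\Lc(X)$ gives $x(ht)=x(h)$ for all but finitely many $h\in\supp f_t$. Since $x$ is aperiodic at infinity, $f_t$ has finite support for $t\ne1$. So the commutant is $\En(\Gamma)$. By \eqref{transfer}, multiplication by $\pi_x(e)$ identifies $\En(\Gamma)$ with the commutant $\mathcal C$ of $\pi_x(A')$ in the corresponding corner of $\RC/\Fin$.

Next we compute $\mathcal C$ in the frame. It contains the diagonal operators given by $\En(\Lambda)$. Split any element of $\mathcal C$ into bands, now over $\Lambda$, and suppose that $Z'=\supp f_t$ is infinite. For each $b\in B$ we have $b(\lambda ty)=b(\lambda y)$ for all but finitely many $\lambda\in Z'$. So the operator $U:\ep_\lambda\mapsto1_{Z'}(\lambda)\ep_{\lambda t}$ represents an element of $\mathcal C$. As $\mathcal C$ is commutative, $1_{Z'}U\equiv U1_{Z'}=U$. Hence $U^k$ agrees modulo $\Fin$ with $\ep_\lambda\mapsto1_{Z'}(\lambda)\ep_{\lambda t^k}$ for $k\ge1$. If $t\ne1$, these powers are linearly independent modulo $\Fin$. This is impossible, because $\En(\Gamma)$ is algebraic over $K$. Therefore $\mathcal C=\En(\Lambda)$, which gives (a) and (b).

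For (c), note that $\pi_x\equiv\pi_{x'}$ modulo $\Fin$. So $\pi_x(e)\pi_{x'}(e)$ represents the identity of $\mathcal C$, and now $\dim\mathcal C=1$. Split this operator into bands $\ep'_\lambda\mapsto f_t(\lambda)\ep_{\lambda t}$. As above, each band represents an element of $\mathcal C$. The bands with infinite support are linearly independent modulo $\Fin$, so there is exactly one. Since $\Lambda$ has one end, its function $f_t$ equals a constant $c\ne0$ off a finite set. Replace $\ep$ by $c\,\ep_t$.
\end{proof}

\begin{lemma}\label{amen}
If $\Gamma$ is non-amenable, then so is $\Lambda$.
\end{lemma}

\begin{proof}
Identify $W_x$ with $K\Lambda$ at a good point $x$. For a finite set $E\subseteq\Lambda$, put $\Phi=\sum_i\pi_x(u_i)KE$. This subspace of $V$ contains $KE$. For a generator $g$ of $\Gamma$ we have $gu_i=\sum_ju_j(v_jgu_i)$. The elements $v_jgu_i\in A'$ map $KE$ into $K(S^kE)$, with $k$ independent of $E$. So $\dim\big((\Phi+g\Phi)/\Phi\big)\le C|S^kE\setminus E|$. Lemma~\ref{iso}(a), applied to $\Gamma$, gives $|E|\le C'|S^kE\setminus E|$ with $C'$ independent of $E$. Thus $\Lambda$ has no F{\o}lner sequence.
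\end{proof}

\section{The second diagonal has bounded propagation}

In this section we prove the main estimate. Each element of $B$ has finite propagation, and we show that one bound serves for all of them.

\begin{theorem}\label{bounded}
There is $R$ such that $\pi_x(b)$ has propagation at most $R$ for all $b\in B$ and $x\in X$.
\end{theorem}

\begin{proof}
Let $x$ range over the dense set of Lemma~\ref{dense}. We say \emph{bounded} for bounded independently of $x$. A matrix or a subspace is \emph{local} if it is supported in $\Gamma_k$ with $k$ bounded. It is enough to find a local subspace that contains $\pi_x(b)V_1$ for all $b\in B$. Indeed, for $g$ outside a fixed ball the coefficients $b_g$ then vanish on a dense set, hence everywhere.

Put $\pi=\pi_x$. If $\Gamma$ has one end, let $\pi'=\pi_{x'}$ and $Z=\Gamma$. Otherwise let $\pi'=\pi$, and fix an almost invariant set $Z\subseteq\Gamma$ that is infinite and has infinite complement. In both cases $\pi(a)1_Z-1_Z\pi'(a)$ is local for each fixed $a\in A$. Put $T_0=\pi(e)1_Z\pi'(e)$. Then
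\[
D(c)=\pi(c)T_0-T_0\pi'(c)
\]
is local, and so has bounded rank, for each fixed $c\in A'$.

\emph{Step 1: a model for $T_0$ in the frames.} By Proposition~\ref{calkin} there are frames for $\pi$ and $\pi'$, equal in the second case, and an almost invariant set $Z'\subseteq\Lambda$, such that
\[
T_0=T+F,\qquad T=\sum_{\lambda\in Z'}\ep_\lambda\otimes\ep'^*_\lambda,\qquad F\in\Fin.
\]
We may change $Z'$ by a finite set, and we do so to minimize $|\partial Z'|$. Then $Z'$ and its complement have no finite components in the Cayley graph of $\Lambda$.

We claim that $|\partial Z'|$ is bounded. In the first case $Z'=\Lambda$. In the second, the subspace $T_0W_x$ of $W_x=K\Lambda$ has the form required in Lemma~\ref{iso}(c), and $\pi(s)T_0W_x\subseteq T_0W_x+D(s)V$ for $s\in S$. So that lemma gives the bound.

Let $\theta(c)=\pi(c)T-T\pi'(c)$. For $s\in S$ and $b\in B$ we have
\begin{equation}\label{theta}
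\begin{aligned}
\theta(s)\ep'_\lambda&=\big(1_{Z'}(\lambda)-1_{Z'}(s\lambda)\big)\ep_{s\lambda},\\
\theta(b)\ep'_\lambda&=1_{Z'}(\lambda)\big(b(\lambda y)-b(\lambda y')\big)\ep_\lambda,
\end{aligned}
\end{equation}
where $y,y'\in Y$ belong to the two frames. Moreover
\begin{equation}\label{F}
\pi(c)F-F\pi'(c)=D(c)-\theta(c)\qquad(c\in A').
\end{equation}

\emph{Step 2: $F$ has bounded rank.} For $s\in S$, the right side of \eqref{F} has bounded rank, by \eqref{theta} and Step 1. So the finite-dimensional subspace $\Phi=FV$ of $W_x=K\Lambda$ satisfies the hypothesis of Lemma~\ref{iso} with a bounded constant. If $\Gamma$ is non-amenable, part (a) applies by Lemma~\ref{amen}. Otherwise part (b) applies by Proposition~\ref{calkin}(a). Hence $d=\dim\Phi$ is bounded.

\emph{Step 3: $F$ is local.} The vectors $f(\lambda)=F\ep'_\lambda$ span $\Phi$, and only finitely many of them are non-zero. Call $\lambda$ and $s\lambda$ \emph{neighbours} if $s\in S$ and $1_{Z'}(\lambda)=1_{Z'}(s\lambda)$. For neighbours, \eqref{theta} and \eqref{F} give
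\[
f(s\lambda)=\pi(s)f(\lambda)-D(s)\ep'_\lambda .
\]
Since there are no finite components, we can list the points where $f\ne0$ as $\lambda_1,\lambda_2,\dots$, so that each has a neighbour that comes earlier or is a zero of $f$. Let $\Phi_j$ be the span of $f(\lambda_1),\dots,f(\lambda_j)$. Choose a bounded $k$ such that, for $s\in S$, the matrices $\pi(s)$ and $\pi'(s)$ have propagation at most $k$ and $D(s)$ is supported in $\Gamma_k$. If $\Phi_{j-1}$ is supported in $\Gamma_l$, then $\Phi_j$ is supported in $\Gamma_{l+k}$. But $\Phi_j\ne\Phi_{j-1}$ for only $d$ values of $j$. So $\Phi$ is supported in $\Gamma_{kd}$.

The row space of $F$ also has dimension $d$. It is spanned by the functionals $f^*(\lambda)=\ep^*_\lambda F$, and
$f^*(s^{-1}\lambda)=f^*(\lambda)\pi'(s)+\ep^*_\lambda D(s)$
whenever $\lambda$ and $s^{-1}\lambda$ are neighbours. The same argument shows that the row space is supported in $\Gamma_{kd}$. Hence $F$ is local.

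\emph{Step 4: local eigenvectors.} By \eqref{F} and Step 3, the subspace
\[
N=\sum_{c\in S\cup B_0}\theta(c)V
\]
is local. By \eqref{theta} it is spanned by frame vectors. So, for each fixed $l$, the subspace $N_l=\sum_{\lambda\in S^l}\pi(\lambda)N$ is local and invariant under $\pi(B)$. We have $\theta(c_1c_2)=\pi(c_1)\theta(c_2)+\theta(c_1)\pi'(c_2)$. Hence, for each fixed $c\in A'$, the range of $\theta(c)$ lies in some $N_l$ with $l$ bounded. By \eqref{transfer}, for fixed $a\in A$ and $g\in\Gamma$ there is therefore a bounded $l$ with
\begin{equation}\label{range}
\pi(eg)\big(\pi(a)\widetilde T-\widetilde T\pi'(a)\big)V\subseteq N_l .
\end{equation}

Since $F$ is local, so is
\[
\widetilde T-1_Z=\sum_i\big(\pi(u_i)1_Z-1_Z\pi'(u_i)-\pi(u_i)F\big)\pi'(v_i).
\]
Thus $\widetilde T=1_Z$ on $V_h$ for all $h$ outside a fixed ball. Fix such an $h\in Z$.

In the first case $hx$ and $hx'$ differ on $\Gamma_rh^{-1}$. So there is $a\in\Lc(X)$, taken from a fixed finite list, with $a(hx)=1$ and $a(hx')=0$. Then $\pi(a)\widetilde T-\widetilde T\pi'(a)$ is the identity on $V_h$. In the second case, fix $h'\notin Z$ outside the same ball and take $a=h'h^{-1}$. Then this operator maps $V_h$ onto $V_{h'}$.

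Now \eqref{range}, with $g=h^{-1}$ or $g=h'^{-1}$, gives $\pi(e)V_1\subseteq N_l$. Hence $\pi(b)V_1=\pi(b)\pi(e)V_1\subseteq N_l$ for every $b\in B$.
\end{proof}

\section{Morita equivalences realized by equivalences of groupoids}

In this section we extend the frames continuously to all of $X$ and deduce our first main result. Fix $R$ as in Theorem~\ref{bounded}.

\begin{definition}\label{res}
Let $x\in X$ and let $L\supseteq K$ be a field. A \emph{resolution at $x$ over $L$} is a set $\Pc$ of pairwise orthogonal idempotent finite matrices on $V\otimes L$, each of rank one and propagation at most $R$, such that:
\begin{enumerate}[{\rm (i)}]
\item $\sum_{p\in\Pc}p=\pi_x(e)$;
\item each $p\in\Pc$ commutes with $\pi_x(B)$;
\item $\lambda\cdot p=\pi_x(\lambda)p\,\pi_x(\lambda^{-1})$ defines a free action of $\Lambda$ on $\Pc$.
\end{enumerate}
\end{definition}

A rank-one matrix of propagation at most $R$ is supported in a set of diameter at most $2R$. The ranges of the members of $\Pc$ are independent, so at most $n|\Gamma_{2R}|$ of them involve any given site. In particular the sum in (i) is locally finite. At a good point, the idempotents $\ep_\lambda\otimes\ep^*_\lambda$ form a resolution over $K$, by Lemma~\ref{frame} and Theorem~\ref{bounded}.

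\begin{lemma}\label{unique}
There is at most one resolution at $x$ over $L$, and $\Lambda$ acts transitively on it.
\end{lemma}

\begin{proof}
Let $\Delta$ be the subgroup of elements of $\Gamma$ with finitely many conjugates. It is torsion-free abelian \cite[Lemma 4.1.6]{Passman}, hence orderable. So $L\Delta$ is a domain whose units are the monomials. Let $U=\pi_x(e)U\pi_x(e)$ have finite propagation and commute with $\pi_x(A')$. By \eqref{transfer} and \eqref{inter} we have $\widetilde U=\sum_t c_t\rho_t$. As $\widetilde U$ has finite propagation, the elements $hth^{-1}$ stay in a fixed ball whenever $c_t\ne0$. Thus the algebra of all such $U$ embeds unitally in $L\Delta$.

The sum of a $\Lambda$-orbit in a resolution is a non-zero idempotent of this algebra. So it equals $\pi_x(e)$, and the action is transitive.

Let $\Pc$ and $\Pc'$ be resolutions, and fix $p'=\ep'\otimes\ep'^*\in\Pc'$. For each of the finitely many $p=\ep\otimes\ep^*\in\Pc$ with $pp'\ne0$, put
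\[
U_p=\sum_{\lambda\in\Lambda}(\lambda\cdot p)(\lambda\cdot p')=\ep^*(\ep')\sum_{\lambda\in\Lambda}\ep_\lambda\otimes\ep'^*_\lambda ,
\]
where subscripts denote translates under $\Lambda$. The supports of $\ep^*_\lambda$ and $\ep'_\lambda$ meet, so $\sum_\lambda\ep'_\lambda\otimes\ep^*_\lambda$ also has finite propagation. Hence $U_p$ is a unit of the above algebra, and thus a monomial. The $U_p$ are linearly independent, since $U_p\ep'=p\ep'$, and their sum is the identity. So there is only one such $p$, and it has the same range as $p'$. Therefore $\Pc$ and $\Pc'$ decompose $W_x\otimes L$ into the same lines, and $\Pc=\Pc'$.
\end{proof}

\begin{prop}\label{rule}
Every $x\in X$ has a resolution $\Pc_x$ over $K$. For each $k$, the finite set $\Pc_x^k$ of its members that are supported in $\Gamma_k$ is a locally constant function of $x$. Moreover $\Pc_{gx}=\rho_g^{-1}\Pc_x\rho_g$.
\end{prop}

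\begin{proof}
Fix $k$. We claim that there is $m$ such that, for good $x$, the set $\Pc^k_x$ depends only on $x|_{\Gamma_m}$. If not, there are good points $x_i$ and $z_i$ that agree on $\Gamma_i$ and have $\Pc^k_{x_i}\ne\Pc^k_{z_i}$. Take a non-principal ultrafilter on $\mathbb N$. Let $x$ be the common limit of the two sequences, and let $L$ be the ultrapower of $K$.

A sequence $p_i\in\Pc_{x_i}$ supported in a fixed ball defines a finite matrix over $L$. These matrices form a resolution at $x$. Indeed, each condition in Definition~\ref{res} can be tested in finite windows, each window involves a bounded number of idempotents, and in each window $\pi_{x_i}(a)$ agrees with $\pi_x(a)$ for almost all $i$. The $z_i$ give a second resolution at $x$ over $L$. The two are different, because the sets $\Pc^k_{x_i}\ne\Pc^k_{z_i}$ have bounded size. This contradicts Lemma~\ref{unique}, and proves the claim.

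As good points are dense, $x\mapsto\Pc^k_x$ extends to a locally constant function on $X$. Testing in finite windows again shows that $\Pc_x=\bigcup_k\Pc^k_x$ is a resolution. The last assertion follows from uniqueness.
\end{proof}

We restate the standing assumptions in the theorem.

\begin{theorem}\label{main}
Let $K$ be a field, let $\Gamma$ be a finitely generated, torsion-free, non-cyclic group, and let $X$ be a flexible subshift over $\Gamma$. Let $\Lambda$ be a torsion-free group acting topologically freely on a compact, Hausdorff, totally disconnected space $Y$. If $\Gamma$ is amenable, assume that $K\Lambda$ has no zero-divisors. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item the groupoids $\Gamma\ltimes X$ and $\Lambda\ltimes Y$ are equivalent;
\item the algebras $\Lc(X)\rtimes\Gamma$ and $\Lc(Y)\rtimes\Lambda$ are Morita equivalent.
\end{enumerate}
\end{theorem}

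\begin{proof}
(i) $\Rightarrow$ (ii) is \cite{CS}.

(ii) $\Rightarrow$ (i). Give $\Fin$ the discrete topology. By Proposition~\ref{rule}, the set
\[
\Omega=\{(x,p):x\in X,\ p\in\Pc_x\}
\]
is clopen in $X\times\Fin$. It carries the commuting continuous actions
\[
\lambda(x,p)=(x,\lambda\cdot p),\qquad g(x,p)=(gx,\rho_g^{-1}p\rho_g).
\]
By compactness of $X$ there is a locally constant section $x\mapsto p(x)\in\Pc_x$. By Lemma~\ref{unique} it identifies $\Omega$ with $\Lambda\times X$. So $\Lambda$ acts freely and properly, and $\Omega/\Lambda=X$.

The torsion-free group $\Gamma$ acts freely on the discrete set $\Fin\setminus\{0\}$, so it acts freely and properly on $\Omega$. Every $\Gamma$-orbit meets the compact set $\{(x,p):p\in\Pc^{2R}_x\}$, so $\Omega/\Gamma$ is compact. It remains to identify this quotient with $Y$.

Define $\eta:\Omega\to Y$ by $\pi_x(b)p=b(\eta(x,p))\,p$ for $b\in B$. This map is continuous, $\Lambda$-equivariant and $\Gamma$-invariant, so its image is compact. A function $b$ vanishing on the image has $\pi_x(b)=0$ for all $x$, so $b=0$. Hence $\eta$ is onto.

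Suppose that $\eta(x,p)=\eta(z,q)=y$. Both $W_x$ and $W_z$ are isomorphic to the $A'$-module induced from the character $y$ of $B$. So some isomorphism $W_z\to W_x$ carries the range of $q$ onto the range of $p$. By \eqref{transfer} and \eqref{inter}, it is the restriction of a linear combination of operators $\rho_t$ with $tx=z$. Hence the range of $p$ lies in the sum of the ranges of the idempotents $\rho_tq\rho_t^{-1}\in\Pc_x$. So $p$ is one of them, that is, $(z,q)=t(x,p)$ for some $t$.

Thus $\eta$ induces a $\Lambda$-equivariant homeomorphism $\Omega/\Gamma\to Y$, and $\Omega$ is an equivalence between the two groupoids.
\end{proof}

\begin{remark}
Restricting an action to a clopen set that meets every orbit gives a partial action. Its groupoid is equivalent to the original one, and its partial skew group ring is a full corner of the original ring. So Theorem~\ref{main} also covers these partial actions. For non-amenable $\Gamma$ it holds over every non-zero commutative unital ring, because a Morita equivalence descends to a residue field.
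\end{remark}

\begin{remark}
The method has two limits. By Lemma~\ref{LLL} a flexible subshift is never minimal, so we say nothing about simple skew group rings. Also, we do not know whether $\Lambda\ltimes Y$ can be replaced by an arbitrary effective ample groupoid, or even whether $\Lambda$ may have torsion.
\end{remark}

\section{Application to full shifts}

In this section $X=\Sigma^\Gamma$ with $|\Sigma|\ge2$, and $\Gamma$ has one end. We keep the three assumptions listed at the start of Section~\ref{two}. To pass from equivalence of groupoids to conjugacy we use the following result of Chung and Jiang.

\begin{theorem}[\cite{CJ}]\label{cocycle}
Let $\Gamma$ be a finitely generated one-ended group with an element of infinite order, and let $H$ be a countable discrete group. Every continuous cocycle $\kappa:\Gamma\times\Sigma^\Gamma\to H$ has the form $\kappa(g,x)=u(gx)^{-1}\kappa_0(g)u(x)$, where $u:\Sigma^\Gamma\to H$ is continuous and $\kappa_0:\Gamma\to H$ is a homomorphism.
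\end{theorem}

\begin{prop}\label{induced}
The algebras $\Lc(X)\rtimes\Gamma$ and $\Lc(Y)\rtimes\Lambda$ are Morita equivalent if and only if $\Gamma$ embeds in $\Lambda$ with finite index in such a way that $Y$ is the induced $\Lambda$-space $\Lambda\times_\Gamma X$.
\end{prop}

\begin{proof}
Induced actions have equivalent groupoids, which gives one direction. For the other we use the notation of the proof of Theorem~\ref{main}. Choose a vector $\ep(x)$ spanning the range of $p(x)$, locally constant in $x$. There are unique $\chi(g,x)\in K^\times$ and $\alpha(g,x)\in\Lambda$ with
\[
\rho_g\,\ep(gx)=\chi(g,x)\,\pi_x(\alpha(g,x))\,\ep(x).
\]
Since $\rho_{gh}=\rho_h\rho_g$, the pair $(\chi,\alpha)$ is a continuous cocycle. Its values lie in a countable subgroup of $K^\times\times\Lambda$. Apply Theorem~\ref{cocycle} and replace $\ep(x)$ by $\pi_x(u(x))\ep(x)$, changing $p(x)$ accordingly. We obtain homomorphisms $\chi:\Gamma\to K^\times$ and $\alpha:\Gamma\to\Lambda$ with
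\begin{equation}\label{untwist}
\rho_g\,\ep(gx)=\chi(g)\,\pi_x(\alpha(g))\,\ep(x).
\end{equation}
In the coordinates $\Omega=\Lambda\times X$, the group $\Gamma$ now acts by $g(\lambda,x)=(\lambda\alpha(g)^{-1},gx)$. This action is free and $X$ has a fixed point, so $\alpha$ is injective. The quotient $Y$ is the induced space. It is compact, so $\alpha(\Gamma)$ has finite index.
\end{proof}

\begin{theorem}\label{super}
Let $K$ be a field, let $\Gamma$ be a finitely generated, torsion-free, one-ended group, and let $X=\Sigma^\Gamma$ with $|\Sigma|\ge2$. Let $\Lambda$ and $Y$ be as in Theorem~\ref{main}. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item there are an isomorphism $\alpha:\Gamma\to\Lambda$ and a homeomorphism $\varphi:X\to Y$ with $\varphi(gx)=\alpha(g)\varphi(x)$;
\item the two actions are continuously orbit equivalent;
\item there is a diagonal-preserving isomorphism $\Lc(Y)\rtimes\Lambda\to\Lc(X)\rtimes\Gamma$;
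\item there is an isomorphism $\Psi:\Lc(Y)\rtimes\Lambda\to\Lc(X)\rtimes\Gamma$.
\end{enumerate}
Moreover, for every $\Psi$ as in {\rm (iv)} there are $\alpha$ and $\varphi$ as in {\rm (i)}, a character $\chi:\Gamma\to K^\times$ and a unit $w$ such that, for all $b\in\Lc(Y)$ and $g\in\Gamma$,
\[
\Psi(b)=w\,(b\circ\varphi)\,w^{-1},\qquad\Psi(\alpha(g))=\chi(g)^{-1}\,wgw^{-1}.
\]
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv) are clear, and (ii) $\Rightarrow$ (iii) is in \cite[Section 4]{BG}.

(iv) $\Rightarrow$ (i). Identify the two algebras through $\Psi$, so that $n=1$ and $e=1$. Take $\ep$, $\chi$ and $\alpha$ as in \eqref{untwist}, and let $x_0$ be a constant configuration. The vectors $\pi_{x_0}(\lambda)\ep(x_0)$ form a basis of $V=K\Gamma$. By \eqref{untwist}, this makes $V$ a free right $K\Gamma$-module of rank $[\Lambda:\alpha(\Gamma)]$. Applying the augmentation shows that this rank is $1$, so $\alpha$ is an isomorphism. The description of $Y$ in the proof of Proposition~\ref{induced} then shows that $\varphi(x)=\eta(x,p(x))$ is a homeomorphism as in (i).

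For the last assertion, define $w\in A$ by $\pi_x(w)\delta_1=\ep(x)$ for all $x$. Then
\[
\pi_x(w)\delta_g=\rho_g\,\ep(gx)=\chi(g)\,\pi_x(\alpha(g))\,\ep(x),
\]
so every $\pi_x(w)$ is bijective. An equation $\pi_x(w)\xi=\delta_1$ persists in a neighbourhood of $x$. By compactness $w$ has a right inverse, and by injectivity of the $\pi_x(w)$ this inverse is two-sided. Finally, evaluating on $\delta_1$ gives $wg=\chi(g)\alpha(g)w$ and $bw=w\,(b\circ\varphi)$.
\end{proof}

We end with a consequence for the isomorphism problem for group algebras.

\begin{corollary}
Let $\Gamma$ be a finitely generated, torsion-free, one-ended group, and let $\Lambda$ be a torsion-free group. If $\Gamma$ is amenable, assume that $K\Lambda$ has no zero-divisors. Let $C$ and $C'$ be non-trivial finite abelian groups, and suppose that $K$ contains a root of unity of order $|C||C'|$. Then $K[C\wr\Gamma]$ and $K[C'\wr\Lambda]$ are Morita equivalent if and only if $\Gamma\cong\Lambda$ and $|C|=|C'|$.
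\end{corollary}

\begin{proof}
The Fourier transform identifies these group algebras with the skew group rings of the full shifts on $|C|$ and $|C'|$ symbols, and these actions are topologically free. This gives the ``if'' part. Conversely, an action induced from a proper subgroup has no fixed point. So Proposition~\ref{induced} shows that $\Gamma\cong\Lambda$ and that the two shifts are conjugate. They have $|C|$ and $|C'|$ fixed points respectively.
\end{proof}

\end{document}
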